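\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dis}{d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf Proof of #1.}\ }{\hfill$\Box$\par\medskip}

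\begin{document}

\title{\bf Quantitative stability for critical points of the Sobolev inequality with optimal dimensional dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the stability of the equation $\Delta u+|u|^{\frac4{n-2}}u=0$ in $\R^n$ depends on the dimension. Let $\Gamma(u)$ be the $\dot H^{-1}$ norm of its left-hand side, and let $\M$ be the manifold of Talenti bubbles.

In the one bubble case, we prove that the best constant in the Ciraolo--Figalli--Maggi estimate $C_{\mathrm{CP}}(n)\dis(u,\M)\le\Gamma(u)$ satisfies
\[
\frac{10^{-8}}{n}\le C_{\mathrm{CP}}(n)\le\frac4{n+4}\qquad\text{for all }n\ge3 .
\]
The lower bound is new and has the optimal order. The estimate extends to sign-changing functions and to every energy below that of two bubbles. It yields a dimension-free stability estimate for critical points of the Gaussian logarithmic Sobolev inequality.

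In the multi-bubble case, we show that Struwe's decomposition holds uniformly in the dimension. In units where one bubble has energy one, a nonnegative function with the energy of $\nu$ bubbles is within $C(\nu,\alpha)(n\Gamma(u))^\alpha$ of a sum of $\nu$ bubbles. Here $\alpha<\frac12$ is arbitrary, and for $\nu=2$ we reach the optimal value $\alpha=\frac12$. All constants are computable.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivations}

Let $n\ge3$. After normalization, critical points of the Sobolev quotient on $\dot H^1(\R^n)$ solve
\begin{equation}\label{yam}
\Delta u+|u|^{\frac4{n-2}}u=0 .
\end{equation}
By \cite{Aubin,Talenti}, the minimizers of the quotient are the multiples of the Talenti bubbles
\[
U[x_0,\lambda](x)=(n(n-2))^{\frac{n-2}4}\Big(\frac{\lambda}{1+\lambda^2|x-x_0|^2}\Big)^{\frac{n-2}2},\qquad x_0\in\R^n,\ \lambda>0 .
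\]
These solve \eqref{yam} and form a manifold $\M$. They all have the same energy $E_n=\|\nabla U[0,1]\|_{L^2}^2$.

\medskip
For almost minimizers, stability is well understood. Bianchi and Egnell \cite{BE} proved by compactness that the Sobolev deficit controls the squared distance to the minimizers. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} made this constructive and showed that the best constant has order $1/n$. The dimensional dependence has since been studied for fractional orders by Chen, Lu and Tang \cite{CLT1}, for the $L^p$ Sobolev inequality by Zhou and Zou \cite{ZZ}, and for the Caffarelli--Kohn--Nirenberg inequality by Li and Wei \cite{LW}.

\medskip
For almost solutions, the role of the deficit is played by the residual
\[
\Gamma(u)=\big\|\Delta u+|u|^{\frac4{n-2}}u\big\|_{\dot H^{-1}(\R^n)} .
\]
Struwe \cite{Struwe} showed that a nonnegative function with bounded energy and small residual is close to a sum of bubbles. Ciraolo, Figalli and Maggi \cite{CFM} obtained a linear rate for one bubble; see \cite{FG} for the formulation with the $\dot H^{-1}$ norm. For several bubbles, Figalli and Glaudo \cite{FG} proved a linear rate when $n\le5$. Deng, Sun and Wei \cite{DSW} found the sharp rates for $n\ge 6$, which for $n\ge7$ is $\Gamma^{\frac{n+2}{2(n-2)}}$. Recent analogues for other inequalities include \cite{CLT2,CG,FLY,YZ}.

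\medskip
Much less is known about the constants in these estimates. De Nitti and K\"onig \cite{DK} bounded the one bubble constant from above, and Zhang, Zhou and Zou \cite{ZZZ} did the same for Escobar's boundary problem. To our knowledge, no explicit lower bound for \eqref{yam} was available in any dimension. The known proofs begin with Struwe's theorem, which does not say how small the residual has to be. The method of \cite{DEFFL} does not fill this gap, because rearrangements decrease the deficit but give no control of the residual.

\subsection{Problem setup and main results}

Let $\dis$ be the distance defined by $\|\nabla\cdot\|_{L^2}$, and set
\[
C_{\mathrm{CP}}(n)=\inf\Big\{\frac{\Gamma(u)}{\dis(u,\M)}:\ u\ge0,\ u\notin\M,\ \tfrac12E_n\le\|\nabla u\|_{L^2}^2\le\tfrac32E_n\Big\}.
\]

\medskip
{\bf $\diamondsuit$ In the one bubble case,} we find the order of this constant.

\begin{theorem}\label{main1}
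Let $n\ge3$ and $0<\eta\le1$. Every $u\in\dot H^1(\R^n)$ with $\eta E_n\le\|\nabla u\|_{L^2}^2\le(2-\eta)E_n$ satisfies
\begin{equation}\label{one}
\dis\big(u,\M\cup(-\M)\big)\le\frac{2\cdot10^7}{\eta}\,n\,\Gamma(u).
\end{equation}
If $u\ge0$, the left-hand side equals $\dis(u,\M)$. Moreover,
\[
\frac{10^{-8}}n\le C_{\mathrm{CP}}(n)\le\frac4{n+4}.
\]
\end{theorem}

The upper bound is known from \cite{DK}, and we have not optimized the numerical factor in the lower bound. Estimate \eqref{one} implies the $1/n$ bound of \cite{DEFFL} in a few lines (Remark \ref{rem:BE}).

Since the order in $n$ is the right one, the estimate survives the limit $n\to\infty$. Let $\gamma$ be the standard Gaussian measure on $\R^N$. The Euler--Lagrange equation of the logarithmic Sobolev inequality is $-\Delta u+x\cdot\nabla u=u\log|u|$, and it is solved by $e_a(x)=e^{a\cdot x-|a|^2}$ for $a\in\R^N$.

\begin{theorem}\label{main2}
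Let $N\ge1$ and $0<\eta\le1$. If $u\in C_c^\infty(\R^N)$ and $\eta\le\|u\|^2_{L^2(\gamma)}\le2-\eta$, then
\[
\inf_{a\in\R^N,\ \pm}\|u\pm e_a\|_{L^2(\gamma)}\le\frac{6\cdot10^7}{\eta}\,\big\|-\Delta u+x\cdot\nabla u-u\log|u|\big\|_{L^2(\gamma)} .
\]
\end{theorem}

In fixed dimension and in different norms, stability for this equation was studied by Wei and Wu \cite{WW}.

\medskip
{\bf $\diamondsuit$ In the multi-bubble case,} we prove a dimension-free form of Struwe's theorem.

\begin{theorem}\label{main3}
Let $\nu\ge2$ and $0<\alpha<\frac12$, or let $\nu=2$ and $\alpha=\frac12$. There is a computable constant $C(\nu,\alpha)$ with the following property. For every $n\ge3$ and every nonnegative $u\in\dot H^1(\R^n)$ with
\[
(\nu-\tfrac12)E_n\le\|\nabla u\|_{L^2}^2\le(\nu+\tfrac12)E_n,
\]
there are $U_1,\dots,U_\nu\in\M$ such that
\[
\frac1{\sqrt{E_n}}\Big\|\nabla u-\sum_{i=1}^\nu\nabla U_i\Big\|_{L^2}+\frac1{E_n}\sum_{i\ne j}\int_{\R^n}U_i^{\frac{n+2}{n-2}}U_j\le C(\nu,\alpha)\Big(\frac{n\,\Gamma(u)}{\sqrt{E_n}}\Big)^{\alpha}.
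\]
\end{theorem}

\begin{remark}
For a fixed $n$, the exponents in \cite{FG,DSW} are better than ours. The new point is that the constant is computable and independent of $n$. Since $\frac{n+2}{2(n-2)}\to\frac12$, the two-bubble examples of \cite{DSW} show that no exponent above $\frac12$ works in all dimensions. We do not know whether $\alpha=\frac12$ is admissible when $\nu\ge3$.
\end{remark}

Our first step resembles the approach of Zhang, Zhou and Zou \cite{ZZZ} to trace inequalities. They replace a function by one that solves an elliptic equation exactly, namely the least-energy extension of its trace. The deficit pays for the replacement, and the stability constant is inherited from the smaller class. They also write the dual norm of the residual as the distance from $u$ to the potential $\PP[|u|^{p-1}u]$.

We use this formula in a nonlinear reduction principle (Theorem \ref{red}). A fixed point of a modified potential map replaces $u$ by an \emph{exact} solution of a prescribed scalar curvature equation. The replacement costs $O(n\Gamma(u))$, and the curvature is almost constant both in $L^\infty$ and in $H^1$. For the resulting conformal metric there are two possibilities. If its spectral gap is large compared with the oscillation of the curvature, it is almost round (Proposition \ref{rig}). Otherwise it splits into two metrics of the same kind (Proposition \ref{split}).

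\medskip
Several classical ideas enter as well. Proposition \ref{rig} rests on Obata's identity \cite{Obata}. Identities of this type were used quantitatively by De Lellis and Topping \cite{DT} and by Ciraolo and Gatti \cite{CG}. The map into hyperbolic space in its proof is Epstein's envelope of horospheres (see \cite{EGM}), and we center it in the manner of Hersch \cite{Hersch}. The splitting is modeled on Matano's stable solutions of bistable equations in dumbbell domains \cite{Matano}.

\subsection{Structure of the paper}

Section \ref{sec2} moves the problem to the sphere and collects basic estimates. Section \ref{sec3} proves the reduction principle. Theorem \ref{main1} is proved in Section \ref{sec4}, and its consequences, including Theorem \ref{main2}, in Section \ref{sec5}. Section \ref{sec6} contains the splitting argument and the proof of Theorem \ref{main3}.

\medskip
\noindent{\bf Notations.} We write $t_\pm=\max\{\pm t,0\}$ and
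\[
\theta=\frac4{n-2},\qquad p=1+\theta,\qquad q=2+\theta,\qquad f(t)=|t|^\theta t .
\]
Thus $0<\theta\le4$, $4\le n\theta\le12$ and $\theta/q=2/n$. Constants denoted by $C$ or $c$ never depend on $n$.

\section{Preliminaries}\label{sec2}

Let $d\omega$ be the uniform probability measure on $\Sn\subset\R^{n+1}$, and let $\|\cdot\|_s$ be the norm of $L^s(d\omega)$. On $H^1=H^1(\Sn)$ we use
\[
\langle u,w\rangle=\int\Big(\frac\theta n\nabla u\cdot\nabla w+uw\Big)d\omega,\qquad\|u\|^2=\langle u,u\rangle .
\]
Divide a function on $\R^n$ by $U[0,1]$ and lift it to $\Sn$ by stereographic projection. Then $E_n^{-1}\int|\nabla u|^2$ becomes $\|u\|^2$ and $E_n^{-1}\int|u|^q$ becomes $\|u\|_q^q$. The sharp Sobolev inequality reads
\begin{equation}\label{sob}
\|u\|_q\le\|u\| .
\end{equation}
The manifold $\M$ becomes the family
\[
U_z(\omega)=(z_0-z'\cdot\omega)^{-\frac{n-2}2},\qquad z\in\mathbb H=\big\{(z_0,z')\in\R\times\R^{n+1}:z_0=\sqrt{1+|z'|^2}\big\},
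\]
with $\|U_z\|=1$. A conformal map $\Phi$ of $\Sn$ with Jacobian $J_\Phi$ acts by $u\mapsto J_\Phi^{1/q}\,u\circ\Phi$. This action preserves both sides of \eqref{sob}, and it acts on the parameter $z$ transitively, by Lorentz transformations.

Define $\PP[F]$ by $\langle\PP[F],w\rangle=\int Fw\,d\omega$ for all $w\in H^1$. The operator $\PP$ has a positive kernel. As in \cite{ZZZ}, the residual is a distance:
\begin{equation}\label{eps}
E_n^{-1/2}\,\Gamma(u)=\|u-\PP[f(u)]\|=:\theta\,\eps(u).
\end{equation}
From now on we work on $\Sn$, and $\dis$ refers to $\|\cdot\|$. We shall use the elementary inequalities
\begin{equation}\label{elem}
\log t\le\frac{t^\theta-1}\theta\le t^\theta\log t,\qquad t\log^2t\le(t-1)^2\quad(t>0),\qquad1-2^{-\theta}\ge\frac\theta5 .
\end{equation}

Suppose that $b\in H^1$ solves $b=\PP[Kf(b)]$, where $K$ is measurable and $0<K\le e^{\delta/n}$ with $\delta\ge0$. Testing with $b_\pm$ gives $\|b_\pm\|_q^2\le\|b_\pm\|^2\le e^{\delta/n}\|b_\pm\|_q^q$. Hence, for each sign,
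\begin{equation}\label{quant}
b_\pm\equiv0\qquad\text{or}\qquad\min\big\{\|b_\pm\|^2,\|b_\pm\|_q^q\big\}\ge e^{-\delta/2}.
\end{equation}
By the Br\'ezis--Kato theorem \cite{BK} and elliptic regularity, $b\in W^{2,s}$ for all $s<\infty$, so $b\in C^1$. If $0\le b\not\equiv0$, then $b>0$. If in addition $K\in H^1$, then $b\in H^3$.

\begin{definition}
A pair $(b,K)\in H^1\times H^1$ is \emph{admissible} if $0\le b\not\equiv0$, $K>0$ and
\[
b=\PP[Kb^p],\qquad\delta:=n\|\log K\|_\infty\le1 .
\]
For such a pair we set
\begin{gather*}
d\mu=b^q\,d\omega,\qquad M=\mu(\Sn),\qquad\E(\phi,\psi)=\frac1n\int b^2\,\nabla\phi\cdot\nabla\psi\,d\omega,\qquad\E(\phi)=\E(\phi,\phi),\\
\kappa=n\Big(\E(K)+\int(K-1)^2d\mu\Big)^{1/2},\qquad\tau=\min\Big\{\E(\phi):\int\phi\,d\mu=0,\ \int\phi^2d\mu=1\Big\}>0 .
\end{gather*}
\end{definition}

If $g_0$ is the round metric, then $b^\theta g_0$ has scalar curvature $n(n-1)K$ and first nonzero eigenvalue $n\tau$. In particular $\delta,M,\kappa,\tau$ are conformally invariant. Testing the equation with $b\phi\psi$ for smooth $\phi,\psi$ and using density gives
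\begin{equation}\label{gs}
\langle b\phi,b\psi\rangle=\theta\,\E(\phi,\psi)+\int K\phi\psi\,d\mu,\qquad\phi,\psi\in H^1 .
\end{equation}

\begin{lemma}\label{gap}
Let $(b,K)$ be admissible. If $\phi\in H^1$ and $\mu(\{\phi\ne0\})\le m$, then
\begin{equation}\label{small}
\E(\phi)\ge\frac{2\log(1/m)-\delta}{12}\int\phi^2d\mu .
\end{equation}
Consequently, $\tau\ge\frac1{12}\big(2\log(2/M)-\delta\big)$.
\end{lemma}

\begin{pf}{Lemma \ref{gap}}
We may assume $2\log(1/m)\ge\delta$. By H\"older's inequality, \eqref{sob} and \eqref{gs},
\[
m^{-2/n}\int\phi^2d\mu\le\|b\phi\|_q^2\le\theta\,\E(\phi)+e^{\delta/n}\int\phi^2d\mu .
\]
Since $m^{-2/n}-e^{\delta/n}\ge\frac1n(2\log(1/m)-\delta)$ and $n\theta\le12$, we get \eqref{small}. For the last claim, apply \eqref{small} with $m=M/2$ to $(\phi-a)_\pm$, where $a$ is a $\mu$-median of $\phi$, and add.
\end{pf}

The next lemma is Moser's iteration with the dimension tracked.

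\begin{lemma}\label{moser}
If $(b,K)$ is admissible, then $\displaystyle\max b^{\frac2{n-2}}\le150\int b^{\frac2{n-2}}d\mu$.
\end{lemma}

\begin{pf}{Lemma \ref{moser}}
For $t>0$, test the equation with $b^{2t+1}$ and apply \eqref{sob} to $b^{t+1}$. This gives
\[
\|b\|_{L^{qt}(\mu)}^{2t}\le\|b^{t+1}\|^2\le e^{1/n}\,\frac{(t+1)^2}{2t+1}\,\|b\|_{L^{2t}(\mu)}^{2t}.
\]
Iterating along $t_j=\frac1{n-2}\big(\frac n{n-2}\big)^j$, $j\ge0$, we obtain
\[
\log\frac{\max b^{2t_0}}{\int b^{2t_0}d\mu}\le\frac1n\sum_j\frac{t_0}{t_j}+t_0\sum_j\frac1{t_j}\log\Big(1+\frac{t_j^2}{2t_j+1}\Big).
\]
The first term equals $\frac12$. In the second sum, the $j$-th term is at most $\min\{t_j,t_j^{-1/2}\}$. Summing geometric series, we have $\sum_{t_j\le1}t_j\le\frac n2$ and $\sum_{t_j>1}t_j^{-1/2}\le n$. So the right-hand side is at most $\frac12+\frac{3n}{2(n-2)}\le5<\log150$.
\end{pf}

\section{A reduction principle for almost solutions}\label{sec3}

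By \eqref{eps}, an almost solution is almost a fixed point of $b\mapsto\PP[f(b)]$. We multiply $f(b)$ by a factor close to $1$ which pushes $b$ towards $u$. The modified map has a true fixed point near $u$.

\begin{theorem}[reduction principle]\label{red}
Let $L\ge2$ and $0<\delta_0\le1$. Let $u\in H^1$ satisfy $\|u\|^2\le L$ and $\eps:=\eps(u)\le\frac{\delta_0}{1500L}$. Then there are $b\in H^1$ and a measurable $K>0$ with
\[
b=\PP[Kf(b)],\qquad\|u-b\|\le5\eps,\qquad n\|\log K\|_\infty\le\delta_0 .
\]
If $u\ge0$, then $b\ge0$. Whenever $b\not\equiv0$ does not change sign, the pair $(|b|,K)$ is admissible and
\[
\kappa\le300L^2\eps .
\]
\end{theorem}

\begin{pf}{Theorem \ref{red}}
If $\eps=0$, take $b=u$ and $K=1$. Otherwise set
\[
\Lambda=2L,\qquad\beta=\frac{\delta_0}{24L}\le\frac1{48},\qquad R=5\eps\le\frac\beta{12}.
\]
For $h\in\R$ let $\ell(h)=\log\min\{\max\{h,e^{-\beta}\},e^\beta\}$. For real numbers $u,b$ define
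\[
g(u,b)=e^{\Lambda\theta\,\ell(u/b)}f(b)\quad(b\ne0),\qquad g(u,0)=0 .
\]
The function $g$ is continuous, and $|\Lambda\theta\ell|\le\Lambda\theta\beta\le\delta_0/n$.

\medskip
\noindent{\bf Step 1: a pointwise inequality.} We claim that, with $w=u-b$,
\begin{equation}\label{pt1}
\big(f(u)-g(u,b)\big)w\le\Big(e^{2-\Lambda}|b|+\frac3\beta|w|\Big)^\theta w^2 .
\end{equation}
Suppose first that $b\ne0$ and $h=u/b\in[e^{-\beta},e^\beta]$. Put $m=1-(\Lambda-1)\theta<1$. The left-hand side equals $|b|^qh^{\Lambda\theta}(h^m-1)(h-1)$, which is nonpositive if $m\le0$. If $m>0$, the mean value theorem bounds it by
\[
m\max\{h^{\Lambda\theta},h^\theta\}\,|b|^\theta w^2\le e^{(1-\Lambda)\theta}e^\theta\,|b|^\theta w^2 .
\]
In all other cases $\max\{|u|,|b|\}\le|w|/(1-e^{-\beta})$. Also $(g(u,b)-f(b))w\ge0$, because $\ell(h)$ has the sign of $h-1$. Since $p\le e^\theta$, the left-hand side of \eqref{pt1} is at most
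\[
(f(u)-f(b))w\le p\max\{|u|,|b|\}^\theta w^2\le\Big(\frac{e|w|}{1-e^{-\beta}}\Big)^\theta w^2\le\Big(\frac{3|w|}\beta\Big)^\theta w^2 .
\]

\medskip
\noindent{\bf Step 2: existence.} For $w\in H^1$ let $\mathcal T(w)=\PP[g(u,u-w)]-(u-w)$. If $\|w\|=R$, then
\[
e^{2-\Lambda}\|u-w\|+\frac3\beta\|w\|\le e^{2-2L}(\sqrt L+R)+\frac14\le\frac12 .
\]
Hence \eqref{pt1}, H\"older's inequality, \eqref{sob}, \eqref{eps} and \eqref{elem} give
\begin{align*}
\langle\mathcal T(w),w\rangle&=\|w\|^2-\langle u-\PP[f(u)],w\rangle-\int\big(f(u)-g(u,u-w)\big)w\,d\omega\\
&\ge(1-2^{-\theta})R^2-\theta\eps R\ge0 .
\end{align*}
Let $V_j$ be the span of the spherical harmonics of degree at most $j$. By Brouwer's theorem there is $w_j\in V_j$ with $\|w_j\|\le R$ and $\mathcal T(w_j)\perp V_j$. A subsequence converges to some $w$, weakly in $H^1$ and strongly in $L^p$. Then $g(u,u-w_j)\to g(u,u-w)$ in $L^1$, so $\mathcal T(w)=0$ and $\|w\|\le R$.

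Set $b=u-w$. Let $K=e^{\Lambda\theta\ell(u/b)}$ where $b\ne0$, and $K=1$ elsewhere. This proves the first assertion. If $u\ge0$, then $\|b_-\|_q\le\|w\|_q\le R$, so $b_-\equiv0$ by \eqref{quant}.

\medskip
\noindent{\bf Step 3: the bound on $\kappa$.} Replacing $(u,b)$ by $(-u,-b)$ if necessary, assume $0\le b\not\equiv0$. Then $b$ is positive and $C^1$. So $h=u/b$, $\phi=\ell(h)$ and $K=e^{\Lambda\theta\phi}$ belong to $H^1$, and $(b,K)$ is admissible. Also $u\phi\in H^1$, since $u$ is bounded where $\nabla\phi\ne0$. We have
\[
\langle u,b\phi\rangle-\langle b,u\phi\rangle=\theta\,\E(h,\phi)\ge\theta e^{-\beta}\E(\phi).
\]
Using \eqref{eps} in the first term and the equation for $b$ in the second, we get
\begin{equation}\label{pic}
\theta e^{-\beta}\E(\phi)\le\theta\eps\|b\phi\|+\int\big(f(h)-Kh\big)\phi\,d\mu .
\end{equation}
We claim that
\begin{equation}\label{pt2}
\big(f(h)-Kh\big)\phi\le\theta\max\{1,|h|\}^\theta(h-1)^2 .
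\end{equation}
If $h>0$, then $(K-1)\phi\ge0$ and $|\phi|\le|\log h|$. The left-hand side is therefore at most $h|h^\theta-1||\log h|$, and \eqref{pt2} follows from \eqref{elem}. If $h\le0$, then $\phi=-\beta$ and $K\ge1-\theta$. The left-hand side is then
\[
\beta|h|\big(|h|^\theta-K\big)\le|h|\big((|h|^\theta-1)_++\theta\big)\le\theta\max\{1,|h|\}^\theta\,|h|(|h|+1),
\]
and \eqref{pt2} follows again.

Since $\max\{b,|u|\}\le|u|+|w|$, H\"older's inequality gives
\[
I:=\int\max\{1,|h|\}^\theta(h-1)^2d\mu=\int\max\{b,|u|\}^\theta w^2\,d\omega\le(\sqrt L+R)^4R^2\le26L^2\eps^2 .
\]
From $|\phi|\le e^\beta|h-1|$ we get $\int\phi^2d\mu\le e^{2\beta}I\le28L^2\eps^2$. Put $D=\E(\phi)^{1/2}$. By \eqref{gs}, $\|b\phi\|\le2D+7L\eps$. Now \eqref{pic} and \e?qref{pt2} yield
\[
e^{-\beta}D^2\le26L^2\eps^2+\eps(2D+7L\eps)\le30L^2\eps^2+L\eps D,
\]
so $D\le7L\eps$. Finally, $|\nabla K|\le e^{1/3}\Lambda\theta|\nabla\phi|$ and $|K-1|\le e^{1/3}\Lambda\theta|\phi|$. As $n\Lambda\theta\le24L$, we conclude that
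\[
\kappa\le24e^{1/3}\sqrt{49+28}\,L^2\eps\le300L^2\eps .
\]
\end{pf}

\section{Stability in the one bubble case}\label{sec4}

We first prove stability within the class of admissible pairs. The energy is arbitrary here, and only the spectral gap matters.

\begin{proposition}\label{rig}
Let $(b,K)$ be admissible, and let $\zeta=\kappa/\min\{\tau,1\}$. If $\zeta\le10^{-3}$, then $\dis(b,\M)\le50\zeta$.
\end{proposition}

\begin{pf}{Proposition \ref{rig}}
Let $v=b^{-2/(n-2)}\in C^1\cap H^3$. Then $d\mu=v^{-n}d\omega$ and $n\E(\phi)=\int v^2|\nabla\phi|^2d\mu$. The equation for $b$ becomes
\begin{equation}\label{veq}
\frac2n\,v\Delta v-|\nabla v|^2+v^2=K .
\end{equation}

\noindent{\bf Step 1: choice of the center.} For $\omega\in\Sn$ define
\begin{equation}\label{P}
P=\frac{1+v^2+|\nabla v|^2}{2v}=1+\frac{(v-1)^2+|\nabla v|^2}{2v},\qquad Z=(P-v)\omega-\nabla v\in\R^{n+1}.
\end{equation}
Then $|Z|^2=P^2-1$, and $(P,Z)(\omega)$ is the unique $z\in\mathbb H$ such that $U_z$ and $b$ have the same value and gradient at $\omega$. By this characterization, a conformal transformation of $b$ moves the points $(P,Z)$ by the corresponding Lorentz transformation.

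The function
\[
\mathbb H\ni z\longmapsto\int\big(1+Pz_0-Z\cdot z'\big)^{1/2}d\mu
\]
tends to infinity with $|z'|$, so it has a minimum. After a conformal transformation, we may assume that the minimum is attained at $z=(1,0)$. Differentiating in $z'$ gives
\begin{equation}\label{center}
\int W\,d\mu=0,\qquad\text{where}\quad W=\frac Z{\sqrt{1+P}},\quad|W|^2=P-1 .
\end{equation}
Set
\[
X^2=n\int(P-1)\,d\mu,\qquad T=\max\frac1v .
\]
By \eqref{P},
\begin{equation}\label{TX}
\int\frac{(v-1)^2+|\nabla v|^2}{v^2}\,d\mu\le\frac{2TX^2}n .
\end{equation}

\noindent{\bf Step 2: the derivative of $W$.} Let $H=\nabla^2v-(P-v)g_0$. Differentiating \eqref{P}, we find for a tangent vector $e$ that
\[
v\nabla P=H\nabla v,\qquad D_eZ=(D_eP)\,\omega-He,\qquad Z\cdot D_eZ=P\,D_eP .
\]
It follows, with Hilbert--Schmidt norms, that
\[
|DW|^2=\frac{|H|^2}{1+P}+\frac{(P+3)|\nabla P|^2}{4(1+P)^2}\le\frac{|H|^2+|\nabla P|^2}{1+P}.
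\]
Therefore
\begin{equation}\label{DW}
v^2|DW|^2\le\frac{v^2+|\nabla v|^2}{1+P}\,|H|^2\le2v|H|^2 .
\end{equation}

\noindent{\bf Step 3: Obata's identity.} Let $B=\nabla^2v-\frac{\Delta v}ng_0$ and $Q=v+\frac{\Delta v}n$. By \eqref{veq},
\[
2vQ=K+v^2+|\nabla v|^2,\qquad H=B+\frac{K-1}{2v}\,g_0 .
\]
Differentiating the first identity gives $v\nabla Q=B\nabla v+\frac12\nabla K$. Commuting derivatives on $\Sn$ gives $\dv B=(n-1)\nabla Q$. Hence
\[
\dv\big(v^{1-n}B\nabla v\big)=v^{1-n}|B|^2+\frac{n-1}2\,v^{-n}\,\nabla K\cdot\nabla v .
\]
The vector field on the left belongs to $W^{1,1}$, so we may integrate. Since $B$ is trace-free, we obtain
\[
2\int v|H|^2d\mu=-(n-1)\int\nabla K\cdot\nabla v\,d\mu+\frac n2\int\frac{(K-1)^2}v\,d\mu .
\]
Now apply the definition of $\tau$ to the components of $W$, using \eqref{center} and \eqref{DW}. The Cauchy--Schwarz inequality, \eqref{TX} and the bound $\int v^2|\nabla K|^2d\mu\le\kappa^2/n$ give
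\[
\tau X^2\le\int v^2|DW|^2d\mu\le\kappa\sqrt{2T}\,X+\frac{T\kappa^2}{2n}.
\]
Thus $X^2\le\zeta\sqrt{2T}X+T\zeta^2/6$, which implies
\begin{equation}\label{X}
X\le2\zeta\sqrt T .
\end{equation}

\noindent{\bf Step 4: the bound on $T$.} Since $1/v\le2P$, Lemma \ref{moser} and \eqref{X} give
\[
T\le300\Big(M+\frac{X^2}n\Big)\le300M+400\zeta^2T .
\]
Hence $T\le400M$.

\medskip
\noindent{\bf Step 5: conclusion.} Multiplying \eqref{veq} by $v^{-n-1}$ and integrating by parts, we get
\[
\int\frac{K-v^2}v\,d\mu=\int\frac{|\nabla v|^2}v\,d\mu\le\frac{2X^2}n .
\]
Moreover $(K-v^2)(1-\frac1v)\le(K-1)(1-\frac1v)$ pointwise. With \eqref{TX}, \eqref{X} and Step 4, this gives
\begin{equation}\label{grad}
\|b\|^2-\|b\|_2^2=\int(K-v^2)\,d\mu\le\frac{2X^2}n+\frac\kappa n\sqrt{\frac{2T}n}\,X\le\frac{10T\zeta^2}n\le\frac{4000M\zeta^2}n .
\end{equation}

Next we determine $M$. The number $M^{1-2/n}=\|b\|_q^2$ lies between $\|b\|_2^2$ and $\|b\|^2$. Since $M\ge e^{-1/2}$ by \eqref{quant}, we also have
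\[
\big|\|b\|^2-M\big|=\Big|\int(K-1)\,d\mu\Big|\le\frac{\sqrt M\kappa}n\le\frac{1.3M\zeta}n .
\]
Together with \eqref{grad} and $\zeta\le10^{-3}$, this yields $|M^{-2/n}-1|\le5.3\zeta/n$. Hence $|M-1|\le3\zeta$ and $|\|b\|^2-1|\le4\zeta$.

Let $\bar b=\int b\,d\omega$. The first nonzero eigenvalue of $\Sn$ is $n$, so \eqref{grad} gives
\[
\|b-\bar b\|^2\le\Big(1+\frac1\theta\Big)\big(\|b\|^2-\|b\|_2^2\big)\le\frac{n+2}{4n}\cdot4000M\zeta^2\le1700\zeta^2 .
\]
Finally $\bar b^2=\|b\|^2-\|b-\bar b\|^2$, so $|\bar b-1|\le|\bar b^2-1|\le6\zeta$. Therefore $\|b-1\|\le50\zeta$, and the constant $1$ belongs to $\M$.
\end{pf}

Below the energy of two bubbles, Lemma \ref{gap} supplies the spectral gap.

\begin{pf}{Theorem \ref{main1}}
Let $\eta\le\|u\|^2\le2-\eta$ and $\eps=\eps(u)$. We prove
\begin{equation}\label{oneS}
\dis\big(u,\M\cup(-\M)\big)\le6\cdot10^7\,\frac\eps\eta ,
\end{equation}
which implies \eqref{one} by \eqref{eps}. The left-hand side is at most $(\|u\|^2+1)^{1/2}\le2$, so we may assume $\eps\le\eta/(3\cdot10^7)$.

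Apply Theorem \ref{red} with $L=2$ and $\delta_0=\eta/4$. Then $b\not\equiv0$ and
\[
\|b\|^2\le2-\eta+15\eps\le2-0.9\eta .
\]
If $b$ changed sign, \eqref{quant} would give $\|b\|^2\ge2e^{-\eta/8}\ge2-\eta/4$, which is impossible. So $(|b|,K)$ is admissible and $\kappa\le1200\eps$. Since $M\le e^{\delta_0/3}\|b\|^2$, Lemma \ref{gap} gives
\[
\tau\ge\frac1{12}\Big(0.9\eta-\frac{2\delta_0}3-\delta_0\Big)\ge\frac\eta{25}.
\]
Thus $\zeta\le3\cdot10^4\eps/\eta\le10^{-3}$. By Proposition \ref{rig}, the left-hand side of \eqref{oneS} is at most $5\eps+1.5\cdot10^6\eps/\eta$. This proves \eqref{oneS}.

If $u\ge0$, then $\langle u,U_z\rangle=\int uU_z^p\,d\omega\ge0$, so $u$ is at least as close to $U_z$ as to $-U_z$. Taking $\eta=\frac12$ gives the lower bound for $C_{\mathrm{CP}}(n)$.

For the upper bound, let $Y$ be a spherical harmonic of degree $2$ and let $u=1+tY$. Since $\PP[Y]=\frac{n(n-2)}{(n+2)(n+4)}Y$, we have
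\[
u-\PP[f(u)]=\frac4{n+4}\,tY+O(t^2).
\]
As $Y$ is normal to $\M$ at $1$, we also have $\dis(u,\M)=|t|\,\|Y\|+o(t)$. Let $t\to0$.
\end{pf}

\section{Some consequences of the one bubble estimate}\label{sec5}

We pass to Gaussian space through spheres of growing dimension, as is done for the deficit in \cite{DEFFL}.

\begin{pf}{Theorem \ref{main2}}
By continuity in $\eta$, we may assume that the bounds on $\|u\|_{L^2(\gamma)}^2$ are strict. For large $n$ put $x_i=\sqrt n\,\omega_i$, $x=(x_1,\dots,x_N)$ and $u_n(\omega)=u(x)$. The law of $(x_1,\dots,x_{N+1})$ converges to the standard Gaussian law, so $\|u_n\|\to\|u\|_{L^2(\gamma)}$. Moreover,
\[
\frac1\theta\Big(u_n-\frac\theta n\Delta_{\Sn}u_n-f(u_n)\Big)=-\Delta u+\frac1n\nabla^2u(x,x)+x\cdot\nabla u-\frac{|u|^\theta-1}\theta\,u .
\]
The right-hand side converges uniformly to $F=-\Delta u+x\cdot\nabla u-u\log|u|$. Since $\|\PP[G]\|\le\|G\|_2$ for all $G\in L^2$, we get $\limsup\eps(u_n)\le\|F\|_{L^2(\gamma)}$.

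Next, $\langle u_n,U_z\rangle=\int u_nU_z\,d\omega+O(1/n)$ uniformly in $z$, and $\|U_z\|=\|e_a\|_{L^2(\gamma)}=1$. In view of \eqref{oneS}, it suffices to show that for every sequence $z=z^{(n)}$,
\begin{equation}\label{ov}
\limsup_{n\to\infty}\Big|\int u_nU_z\,d\omega\Big|\le\sup_a\Big|\int ue_a\,d\gamma\Big| .
\end{equation}
The functions $U_z$ are uniformly integrable, because $\|U_z\|_2\le1$. After a rotation fixing $x$, we may assume $z'\in\R^{N+1}$. Along a subsequence, one of two cases occurs.

If $\frac12\sqrt n\,z'\to(a,a')\in\R^N\times\R$, then $U_z\to e_a(x)\,e^{a'x_{N+1}-a'^2}$ locally uniformly. The integral in \eqref{ov} then tends to $e^{-a'^2/2}\int ue_a\,d\gamma$.

If $\sqrt n\,|z'|\to\infty$, we use $z_0-1\ge\frac13\min\{|z'|^2,|z'|\}$. It shows that $n(z_0-z'\cdot\omega-1)\to\infty$ uniformly for bounded $(x_1,\dots,x_{N+1})$. Hence $U_z\to0$ in probability, and the integral tends to $0$.
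\end{pf}

\begin{remark}\label{rem:BE}
Theorem \ref{main1} contains the $1/n$ bound of \cite{DEFFL} for the deficit $\mathcal D(u)=\|u\|^2-\|u\|_q^2$. Let $\|u\|=1$, and let $d\in(0,1]$ be the distance from $u$ to the multiples of bubbles. We show that $\mathcal D(u)\ge10^{-8}d^2/n$, and may assume $\mathcal D(u)\le\frac1{12}$.

Ekeland's principle gives $\tilde u$ with $\|\tilde u-u\|\le d/2$, $\mathcal D(\tilde u)\le\mathcal D(u)$ and $\|\mathcal D'(\tilde u)\|\le2\mathcal D(u)/d$. Put $c=\|\tilde u\|_q$ and $w=\tilde u/c$. Then $1\le\|w\|^2\le\frac32$ and $\|\mathcal D'(\tilde u)\|=2c\,\theta\eps(w)$. So \eqref{one} gives
\[
\frac d2\le c\,\dis\big(w,\M\cup(-\M)\big)\le4\cdot10^7\,n\,\frac{\mathcal D(u)}d .
\]
\end{remark}

\section{Dimension-free profile decomposition}\label{sec6}

By Proposition \ref{rig}, a pair with small $\kappa$ that is far from $\M$ has $\tau<10^3\kappa$. We now split such a pair in two. A plain cut-off would create a residual of size $\sqrt\tau$, so each splitting would halve the final exponent. We avoid this loss by taking a cut-off that solves a bistable equation, so that both pieces are again exact solutions.

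\begin{proposition}\label{split}
Let $L\ge1$ and $1<r\le2$. There are $\tau_0,C>0$, depending only on $L$ and $r$, with the following property. If $(b,K)$ is admissible with $M\le L$, $\delta\le\frac12$ and $\tau\le\tau_0$, then there are admissible pairs $(b_1,K_1)$ and $(b_2,K_2)$ such that
\begin{gather}
\|b-b_1-b_2\|+\big|\|b\|^2-\|b_1\|^2-\|b_2\|^2\big|\le C\sqrt\tau,\label{sp1}\\
\delta_i+\kappa_i\le C\big(\delta+\kappa+\tau^{1/r}\big),\qquad i=1,2 .\label{sp2}
\end{gather}
\end{proposition}

Let $\LL$ be the self-adjoint operator on $L^2(\mu)$ with quadratic form $\E$, and let $\RR=(\LL+\frac18)^{-1}$. Write $|\cdot|_s$ for the norm of $L^s(\mu)$. The operator $8\RR$ is symmetric, preserves positivity and fixes constants. It is therefore a contraction on every $L^s(\mu)$. On small sets we have a better bound.

\begin{lemma}\label{res}
Let $(b,K)$ be admissible and $1\le s\le2$. If $\mu(A)\le m\le e^{-2}$, then
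\[
|\RR(\one_AF)|_s\le C\Big(\log\frac1m\Big)^{\frac1s-1}|F|_s
\]
with a universal constant $C$.
\end{lemma}

\begin{pf}{Lemma \ref{res}}
The case $s=1$ holds with $C=8$. By the Riesz--Thorin theorem it remains to treat $s=2$. Let $y=\RR(\one_AF)$, $J^2=\E(y)+\frac18|y|_2^2$ and $t=m^{-1/4}|y|_2$. Then $\mu(\{|y|>t\})\le\sqrt m$, so \eqref{small} gives
\[
|\one_Ay|_2\le t\sqrt m+\big|(|y|-t)_+\big|_2\le m^{1/4}|y|_2+\Big(\frac{12\,\E(y)}{\log(1/m)-1}\Big)^{1/2}\le\frac{CJ}{\sqrt{\log(1/m)}} .
\]
The claim follows from $J^2=\int_AFy\,d\mu\le|F|_2\,|\one_Ay|_2$ and $|y|_2\le\sqrt8J$.
\end{pf}

\begin{pf}{Proposition \ref{split}}
Constants depend only on $L$ and $r$.

\medskip
\noindent{\bf Step 1: a linear cut-off.} Let $\varphi$ attain the minimum defining $\tau$. Since $M>\frac12$ by \eqref{quant}, there are quantiles $a\le a'$ with
\[
\mu(\{\varphi<a\})\le\tfrac14\le\mu(\{\varphi\le a\}),\qquad\mu(\{\varphi>a'\})\le\tfrac14\le\mu(\{\varphi\ge a'\}).
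\]
For $m=\frac14$, the constant in \eqref{small} is at least $\frac17$. Applying it to $(\varphi-a')_+$ and $(a-\varphi)_+$, we get
\[
1\le|\varphi-a|_2\le\sqrt{7\tau}+\sqrt M\,(a'-a).
\]
So $a'-a\ge1/(2\sqrt L)$ if $\tau_0\le\frac1{28}$.

Divide $(a,a')$ into $\lceil4L\rceil$ open intervals of equal length. One of them, $I$, satisfies $\mu(\{\varphi\in I\})\le\frac14$. Let $I'$ be its middle third, let $a_*$ be its midpoint, and put $S=\{\varphi>a_*\}$. Both $S$ and its complement have measure at least $\frac14$.

Apply \eqref{small} to a piecewise linear function of $\varphi$ that equals $1$ on $I'$ and $0$ outside $I$. This gives $\mu(\{\varphi\in I'\})\le C\tau$. A function of $\varphi$ that rises linearly from $0$ to $1$ across $I'$ then shows that
\[
j_0:=\min_{\chi\in H^1}\Big(\E(\chi)+\frac18|\chi-\one_S|_2^2\Big)\le C\tau .
\]
The minimizer is $\chi=\frac18\RR\one_S$. It satisfies $0\le\chi\le1$ and $\LL\chi=\frac18(\one_S-\chi)$. Testing this equation with $\chi$ and with $1$ gives $8j_0=\int_S(1-\chi)\,d\mu=\int_{S^c}\chi\,d\mu$. Hence, with $\rho=|\chi-\one_S|^{1/r}$,
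\begin{equation}\label{chi}
\E(\chi)+|\chi-\one_S|_1\le C\tau,\qquad|\rho|_r\le C\tau^{1/r},\qquad|\rho|_2\le C\sqrt\tau .
\end{equation}

\noindent{\bf Step 2: the bistable nonlinearity.} Let $0<\beta\le\frac14$, to be fixed in Step 3. For $0\le t\le1$ set
\[
k(t)=\max\{t,1-\beta\}^{-2\theta},\qquad\NN(t)=\frac K\theta\big(k(t)t^p-t\big).
\]
Extend $\NN$ continuously by $-t/8$ for $t<0$ and by $-(t-1)/8$ for $t>1$.

For $0<t\le1$ we have $\NN(t)=Kt(\xi^\theta-1)/\theta$, where $\xi=t/\max\{t,1-\beta\}^2$. Here $t\le\xi\le\min\{1/t,4/3\}$. Moreover $\xi\le\frac12$ for $t\le\beta$, and $\xi=1/t$ for $t\ge1-\beta$. By \eqref{elem} and $|\log K|\le\frac13$, it follows that on $(0,1]$
\begin{gather*}
|\NN(t)|\le Ct\log\frac1t,\qquad\NN(t)\le Ct,\\
\NN(t)\le-\frac t8\quad\text{if }t\le\beta,\qquad\NN(t)\ge\frac{1-t}8\quad\text{if }t\ge1-\beta .
\end{gather*}
Consequently, for $s\in\{0,1\}$ and with constants independent of $\beta$,
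\begin{align}
|\NN(t)|&\le C|t-s|^{1/r}&&\text{if }|t-s|\le2,\label{N1}\\
\sgn(t-s)\,\NN(t)&\le-\tfrac18|t-s|+C|t-s|\,\one_{\{|t-s|>\beta\}}&&\text{for all }t\in\R .\label{N2}
\end{align}
We claim that there is $C_1$, independent of $\beta$, such that for all $e\ge0$ and both signs,
\begin{equation}\label{N3}
\pm\big(\NN(\chi\pm e)-\LL\chi\big)\le-\frac e8+C_1\big(\rho+e\,\one_{\{e>\beta/2\}}\big).
\end{equation}
Indeed, take $s=\one_S$, $t=\chi\pm e$ and $d=|\chi-s|\le\rho$, and note that $|\LL\chi|=d/8$. If $e\le d$, then $|t-s|\le2d$, and \eqref{N3} follows from \eqref{N1}. If $e>d$, then $\sgn(t-s)=\pm1$ and $e-d\le|t-s|\le2e$, and \eqref{N3} follows from \eqref{N2}.

\medskip
\noindent{\bf Step 3: barriers.} By Lemma \ref{res}, there is $m_0>0$ such that $C_1|\RR(\one_AF)|_s\le\frac12|F|_s$ for $s\in\{r,2\}$ whenever $\mu(A)\le m_0$. By \eqref{chi}, we can fix
\[
\beta=C_2\tau^{1/r}\qquad\text{such that}\qquad\big(32C_1|\rho|_r/\beta\big)^r\le m_0 .
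\]
We take $\tau_0$ so small that $\beta\le\frac1{72}$. Define
\[
y_0=0,\qquad y_{j+1}=C_1\RR\big(\rho+y_j\one_{\{y_j>\beta/2\}}\big).
\]
This sequence is nondecreasing. We claim that $|y_j|_s\le16C_1|\rho|_s$ for $s\in\{r,2\}$. If this holds for $j$, then $\mu(\{y_j>\beta/2\})\le m_0$ by Chebyshev's inequality. Hence $|y_{j+1}|_s\le8C_1|\rho|_s+\frac12|y_j|_s$, and the claim holds for $j+1$.

By monotone convergence, $y=\lim y_j$ is a nonnegative function in $H^1$ with
\[
\LL y=-\frac y8+C_1\big(\rho+y\,\one_{\{y>\beta/2\}}\big),\qquad|y|_2\le C\sqrt\tau .
\]
By \eqref{N3}, $\chi-y$ is a subsolution and $\chi+y$ is a supersolution of
\begin{equation}\label{bis}
\LL\psi=\NN(\psi).
\end{equation}
There is a solution between them. To see this, let $\hat\psi$ denote the truncation of $\psi$ to $[\chi-y,\chi+y]$. Schauder's theorem in $L^2(\mu)$ gives a solution $\psi\in H^1$ of $\LL\psi+\psi=\NN(\hat\psi)+\hat\psi$. Testing with $(\psi-\chi-y)_+$ and $(\chi-y-\psi)_+$ shows that $\psi=\hat\psi$. Testing \eqref{bis} with $\psi_-$ and $(\psi-1)_+$ then gives $0\le\psi\le1$.

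\medskip
\noindent{\bf Step 4: the new pairs.} Set $b_1=b\psi$ and $K_1=Kk(\psi)\in H^1$. By \eqref{gs} and \eqref{bis},
\[
\langle b_1,b\phi\rangle=\int\big(\theta\NN(\psi)+K\psi\big)\phi\,d\mu=\int K_1b_1^p\,b\phi\,d\omega\qquad\text{for all }\phi\in H^1 .
\]
So $b_1=\PP[K_1b_1^p]$. Since $|\psi-\one_S|_2\le C\sqrt\tau$ and $\mu(S)\ge\frac14$, we have $b_1\not\equiv0$ if $\tau_0$ is small. Since $0\le\log k\le3\theta\beta$, we have $\delta_1\le\delta+36\beta\le1$. Thus $(b_1,K_1)$ is admissible.

To estimate $\kappa_1$, test \eqref{bis} with $(\psi-1+\beta)_+$. As $|\NN|\le C\beta$ on $[1-\beta,1]$, we get
\[
\E\big((\psi-1+\beta)_+\big)\le C\beta^2 .
\]
The function $k$ is constant on $[0,1-\beta]$ and satisfies $|k'|\le C/n$ and $|k-1|\le C\beta/n$. Since $b_1\le b$, it follows that $\kappa_1\le C(\kappa+\beta)$. This proves \eqref{sp2} for $i=1$.

Next, \eqref{N3} with $e=|\psi-\chi|\le y$ gives
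\[
\E(\psi-\chi)=\int\big(\NN(\psi)-\LL\chi\big)(\psi-\chi)\,d\mu\le C_1\int(\rho+y)y\,d\mu\le C\tau .
\]
By \eqref{gs}, $\|b_1-b\chi\|\le C\sqrt\tau$.

Repeating Steps 2--4 with $(S^c,1-\chi)$ in place of $(S,\chi)$ gives an admissible pair $(b_2,K_2)$ satisfying \eqref{sp2} and $\|b_2-b(1-\chi)\|\le C\sqrt\tau$. Finally, \eqref{gs} and \eqref{chi} give
\[
|\langle b\chi,b(1-\chi)\rangle|\le\theta\,\E(\chi)+\int K\chi(1-\chi)\,d\mu\le C\tau,
\]
and \eqref{sp1} follows.
\end{pf}

We can now prove the decomposition by induction on the energy.

\begin{pf}{Theorem \ref{main3}}
Fix $1<r\le2$ and set
\[
a_\nu=\nu+\tfrac12+2^{-\nu-1},\qquad\alpha_1=1,\qquad\alpha_\nu=\min\Big\{\frac12,\frac{\alpha_{\nu-1}}r\Big\}=\frac{r^{2-\nu}}2\quad(\nu\ge2).
\]
Constants now depend only on $\nu$ and $r$.

\medskip
\noindent{\bf Claim.} \emph{Let $(b,K)$ be admissible with $\|b\|^2\le a_\nu$, and let $\sigma=\delta+\kappa$. Then there are $1\le l\le\nu$ and $U_1,\dots,U_l\in\M$ such that}
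\begin{equation}\label{claim}
\Big\|b-\sum_{i=1}^lU_i\Big\|+\big|\|b\|^2-l\big|\le C\sigma^{\alpha_\nu}.
\end{equation}

The left-hand side is bounded in terms of $\nu$ for any choice of bubbles, so we may assume that $\sigma$ is below a small constant.

Suppose that $\|b\|^2\le a_1=\frac74$. Then $M\le\frac74e^{\delta/3}$, and Lemma \ref{gap} gives $\tau\ge\frac1{50}$. Proposition \ref{rig} yields \eqref{claim} with $l=1$ and exponent $1$. In particular the Claim holds for $\nu=1$.

Now let $\nu\ge2$ and $\frac74<\|b\|^2\le a_\nu$, and assume the Claim for $\nu-1$. We have $\dis(b,\M)\ge\|b\|-1>\frac1{20}$, so Proposition \ref{rig} forces $\zeta>10^{-3}$. As $\kappa$ is small, this means that $\tau<10^3\kappa$. Proposition \ref{split} gives admissible pairs $(b_i,K_i)$ with $\sigma_i:=\delta_i+\kappa_i\le C\sigma^{1/r}$.

By \eqref{quant}, $\|b_i\|^2\ge1-\sigma_i$ for $i=1,2$. Hence \eqref{sp1} gives
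\[
\|b_i\|^2\le a_\nu-1+C\sqrt\sigma\le a_{\nu-1}.
\]
Apply the induction hypothesis to both pairs and collect the resulting $l=l_1+l_2$ bubbles. By \eqref{sp1}, the left-hand side of \eqref{claim} is at most
\[
C\big(\sigma^{1/2}+\sigma^{\alpha_{\nu-1}/r}\big)\le C\sigma^{\alpha_\nu}.
\]
In particular $l<\nu+1$. The Claim is proved.

\medskip
To finish, choose $r$ so that $\alpha_\nu\ge\alpha$. Let $u\ge0$ satisfy $|\|u\|^2-\nu|\le\frac12$. As before, we may assume that $\eps=\eps(u)$ is small. Apply Theorem \ref{red} with $L=\nu+1$ and $\delta_0=1500L\eps$; if $\eps=0$, take $(b,K)=(u,1)$ instead. We obtain an admissible pair with
\[
\|u-b\|\le5\eps,\qquad\sigma\le C\eps,\qquad\|b\|^2\le a_\nu .
\]
The Claim gives bubbles $U_1,\dots,U_l$ such that
\[
\Big\|u-\sum_{i=1}^lU_i\Big\|+\big|\|u\|^2-l\big|\le C\eps^\alpha .
\]
For small $\eps$ this forces $l=\nu$. Moreover,
\[
\sum_{i\ne j}\int U_i^pU_j\,d\omega=\Big\|\sum_{i=1}^\nu U_i\Big\|^2-\nu\le C\eps^\alpha .
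\]
By \eqref{eps}, $\eps\le\frac n4E_n^{-1/2}\Gamma(u)$, and the theorem follows.
\end{pf}

\end{document}
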